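\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1.2in, centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{{\mathbb S^{n-1}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Recovering potentials at a fixed energy]{Recovering potentials from the fixed energy scattering of relativistic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider $(-\Delta)^s+V(x)$ on $\R^n$, with $n\ge3$ and $0<s<1$. If two bounded short range potentials have the same scattering matrix at one energy, we show that any asymptotic expansion of their difference vanishes. Neither potential needs to be smooth or to have an expansion. Among potentials that are finite sums of homogeneous functions outside a ball, we show that one energy determines the entire potential, provided that its angular profiles are generic or satisfy an explicit non-analyticity condition.
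\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge3$, $0<s<1$, and let $H_0=(-\Delta)^s$ be the Fourier multiplier on $\R^n$ with symbol $|\xi|^{2s}$. This paper concerns the operator
\[
H_V=(-\Delta)^s+V(x),
\]
which for $s=1/2$ is the relativistic Schr\"odinger operator. We call $V$ \emph{short range} if it is real, measurable and
\begin{equation}\label{eq-pot}
|V(x)|\le C\langle x\rangle^{-\rho}\quad\text{for some }\rho>1.
\end{equation}
For each $\la>0$, the scattering matrix $S_V(\la)$ is a bounded operator on $L^2(\Sn)$ relating the incoming and outgoing parts of solutions of $(H_V-\la)u=0$. The definition, given in Section \ref{sec-sca}, applies even when $\la$ is an eigenvalue of $H_V$.

The inverse problem at a fixed energy was studied by Uhlmann and Wang \cite{UW} for $n=3$, $s=1/2$. They considered smooth polyhomogeneous potentials $V_1,V_2$ satisfying \eqref{eq-pot} with $\rho>3$, and an energy $\la$ that is an eigenvalue of neither operator. They proved that $S_{V_1}(\la)=S_{V_2}(\la)$ forces $V_1-V_2$ to be a Schwartz function. We weaken the hypotheses of this theorem and, for a large class of potentials, strengthen its conclusion to $V_1=V_2$.

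We write $W\sim\sum_{j\ge1}|x|^{-m_j}w_j(x/|x|)$ if $w_j\in L^\infty(\Sn)$, $1<m_1<m_2<\cdots\to\infty$, and for each $j$ the remainder after the first $j-1$ terms is $O(|x|^{-m_j})$ at infinity.

\begin{theorem}\label{thm-asy}
Let $V_1,V_2$ be short range and $\la>0$. Let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of $S_{V_1}(\la)-S_{V_2}(\la)$, and let $W=V_1-V_2$.
\begin{enumerate}
\item Suppose $W=O(|x|^{-m})$ with $m>1$. Then $\mu_j=O(j^{-\frac{m-1}{n-1}})$. If $\mu_j=o(j^{-\frac{m-1}{n-1}})$, then $R^mW(R\,\cdot)\to0$ in $\mathcal D'(\R^n\setminus0)$ as $R\to\infty$.
\item Suppose $W\sim\sum_j|x|^{-m_j}w_j(x/|x|)$. Then all the $w_j$ vanish if and only if $\mu_j=O(j^{-A})$ for every $A$. In particular, they vanish if $S_{V_1}(\la)=S_{V_2}(\la)$.
\end{enumerate}
\end{theorem}

Part (2) contains the theorem of \cite{UW}. It covers all short range decay rates and all positive energies, and it asks nothing of $V_1$ and $V_2$ individually beyond \eqref{eq-pot}.

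To recover the whole potential, we work in a class where the expansion determines the potential near infinity. Let $\cW$ be the set of real $V\in L^\infty(\R^n)$ such that, outside some ball,
\begin{equation}\label{eq-tail}
V(r\theta)=\sum_{j=1}^Lr^{-m_j}v_j(\theta),\qquad 1<m_1<\cdots<m_L,\quad v_j\in L^\infty(\Sn).
\end{equation}
The ball, the number of terms and the exponents may depend on $V$, and $V$ is arbitrary inside the ball. We call the $v_j$ the profiles of $V$. Let $\Sigma(V)$ be the set of points of $\Sn$ near which $v_2,\dots,v_L$ are real analytic and $v_1$ is not. Here functions are identified if they agree almost everywhere. For $L=1$, $\Sigma(V)$ is the analytic singular support of $v_1$. The following is the main theorem.

\begin{theorem}\label{thm-main}
Let $V_1\in\cW$, and assume that
\begin{equation}\label{eq-cond}
\text{every polynomial vanishing on $\Sigma(V_1)$ vanishes on $\Sn$.}
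\end{equation}
If $V_2\in\cW$ and $S_{V_1}(\la)=S_{V_2}(\la)$ for one $\la>0$, then $V_1=V_2$ on $\R^n$.
\end{theorem}

Condition \eqref{eq-cond} holds whenever $\Sigma(V_1)$ has positive measure. For example, it holds for $L=1$ and the smooth, nowhere analytic profile $\sum_ke^{-2^{k/2}}\cos(2^k\theta_1)$. It also holds for $L=1$ if the boundary of the support of $v_1$ lies in no proper algebraic subset of $\Sn$. For any number of terms, uniqueness is the typical situation.

\begin{theorem}\label{thm-gen}
Fix $1<m_1<\cdots<m_L$. There is a dense $G_\delta$ set $\mathcal G\subset C^\infty(\Sn;\R)^L$ such that the conclusion of Theorem \ref{thm-main} holds for every $V_1\in\cW$ with these exponents and with $(v_1,\dots,v_L)\in\mathcal G$.
\end{theorem}

The set $\mathcal G$ depends neither on the energy nor on the values of $V_1$ in bounded sets, and no smallness is required. We do not obtain full uniqueness when all profiles of $V_1$ are analytic, and in particular not when $V_1$ has compact support. In the latter case the Rellich property on which our proof rests is false, see Section \ref{subsec-pot}.

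We now describe earlier work and the ideas of the proofs. For $-\Delta+V$, asymptotics of smooth potentials were recovered by Joshi and S\'a Barreto \cite{JS} and by Weder and Yafaev \cite{WY}. The latter authors also obtained full uniqueness under further a priori assumptions \cite[Theorem 4.6]{WY}, and that result is the model for Theorem \ref{thm-main}. Nakamura \cite{Na} computed the principal symbol of the scattering matrix for smooth short range perturbations of general Fourier multipliers. For fractional operators, compactly supported potentials have been determined from far field data at unbounded sets of energies \cite{DGM,CLNOSS}, and the fixed energy problem is posed in \cite{DGM}.

Under \eqref{eq-pot} alone, the scattering matrix need not be a pseudodifferential operator. We therefore use singular values in place of singularities of the kernel. Their connection with the X-ray transform of the potential, and the exponent $(m-1)/(n-1)$, go back to Birman and Yafaev \cite{BY}. The difficulty here is that both the rough potentials and the non-local operator carry waves from far away towards the origin. We show that $O(T^{n-1})$ linear conditions on the incoming wave make the solution negligible in the ball of radius $T$.

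For Theorem \ref{thm-main}, non-locality is an advantage. If two potentials agree near infinity and have the same scattering matrix, the difference of corresponding solutions does not radiate. Unless it is zero, it has a non-oscillating tail $r^{-N}a(\theta)$, with $a$ a polynomial. The potential scatters this tail, and we prove that radiation results unless $v_1$ is analytic wherever $a\ne0$ and the other profiles are analytic. This yields a Rellich theorem, from which uniqueness follows by a duality argument like the one used for the fractional Calder\'on problem in \cite{GSU}. The principle that absence of scattering forces analyticity is known for boundaries of bounded inhomogeneities \cite{CV,SS}, where it comes from free boundary theory. Our argument takes place at infinity. It combines exterior complex scaling \cite{AC,Si} with the parameter trick of \cite{An,EPS}.

Section \ref{sec-sca} defines the scattering matrix and states the Rellich theorem. Section \ref{sec-sing} approximates the difference of two scattering matrices modulo operators of controlled rank. The three theorems are proved in Section \ref{sec-pf}, and the Rellich theorem in Section \ref{sec-rel}.

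\section{The scattering matrix}\label{sec-sca}
Replacing $V$ by $\la^{-1}V(\la^{-1/2s}x)$ changes the energy $\la$ to $1$ and multiplies the profiles by positive constants. We therefore take $\la=1$ unless stated otherwise, and write $S_V=S_V(1)$. We let $L^{2,t}$ be the space with norm $\|f\|_t=\|\langle x\rangle^tf\|_{L^2}$, and $B_T=\{|x|<T\}$. We fix $\sigma$ with $1/2<\sigma<\rho/2$. The projection onto spherical harmonics of degree $\ell$ is $\pi_\ell$, and $\nu=\ell+n/2-1$.

\subsection{Free scattering}
Let $G_\pm=(H_0-1\mp i0)^{-1}$ and $\Phi_\pm=(-\Delta-1\mp i0)^{-1}$. Cauchy's formula for $(z^s-1)^{-1}$ on $\C\setminus(-\infty,0]$ gives
\begin{equation}\label{eq-split}
G_\pm=s^{-1}\Phi_\pm+K,\qquad K=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^s}{|t^se^{i\pi s}-1|^2}(-\Delta+t)^{-1}\,dt.
\end{equation}
See \cite{ZCV} for related formulas. The multiplier of $K$ is $O(\langle\xi\rangle^{-2s})$. Define
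\[
P_0g(x)=c_0\int_{\Sn}e^{ix\cdot\omega}g(\omega)\,d\omega,\qquad c_0^2=\pi s^{-1}(2\pi)^{-n},
\]
so that
\begin{equation}\label{eq-stone}
G_+-G_-=iP_0P_0^*.
\end{equation}
The limiting absorption estimates for the Laplacian \cite{Ag,AH} and \eqref{eq-split} show that $G_\pm:L^{2,\sigma}\to L^{2,-\sigma}$ is compact, and that for $T\ge1$ we have the $L^2$ operator bounds
\begin{equation}\label{eq-lap}
\|\langle x/T\rangle^{-\sigma}G_\pm\langle x/T\rangle^{-\sigma}\|\le CT,\qquad\|\langle x/T\rangle^{-\sigma}P_0\|\le CT^{1/2}.
\end{equation}
We also use Agmon's division theorem \cite[Theorem 3.2]{Ag}:
\begin{equation}\label{eq-div}
F\in L^{2,t},\quad t>1/2,\quad P_0^*F=0\quad\Longrightarrow\quad\Phi_\pm F\in L^{2,t-1}.
\end{equation}
If $w\in H^{2s}$ and $F=(H_0-1)w\in L^{2,\sigma}$, then $(H_0-1\mp i\eps)^{-1}F\to w$ in $L^2$. Hence, by \eqref{eq-stone},
\begin{equation}\label{eq-nonrad}
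w=G_+F=G_-F,\qquad P_0^*F=0.
\end{equation}

We denote convolution kernels by the same letters as the operators. On the cone $\Gamma=\{z\in\C^n:|\im z|<|\re z|/2\}$, let $[z]=(z\cdot z)^{1/2}$ be the principal root. Then $c|z|\le\re[z]\le|z|$. Put
\[
\kappa(z)=\min(|z|^{2s-n},|z|^{-n-2s}).
\]

\begin{lemma}\label{lm-ker}
The kernels $\Phi_\pm$ and $K$ extend holomorphically to $\Gamma$, where
\[
|\Phi_\pm(z)|\le C(1+|z|^{2-n})e^{\mp\im[z]},\qquad|K(z)|\le C\kappa(z),
\]
and $K(z)=c_K[z]^{-n-2s}+O(|z|^{-n-4s})$ with $c_K>0$.
\end{lemma}
\begin{proof}
The kernel $\Phi_\pm(z)$ is a constant times $[z]^{1-n/2}H^{(1,2)}_{n/2-1}([z])$, so the first bound is the usual one for Hankel functions. Similarly, the kernel of $(-\Delta+t)^{-1}$ is holomorphic in $\Gamma$ and bounded by $C|z|^{2-n}e^{-c\sqrt t|z|}$. The density $t^s|t^se^{i\pi s}-1|^{-2}$ is $O(\min(t^s,t^{-s}))$ and equals $t^s+O(t^{2s})$ on $(0,\infty)$. Integrate in $t$. The term $t^s$ contributes a function that is radial, positive on $\R^n\setminus0$ and homogeneous of degree $-n-2s$.
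\end{proof}

\subsection{Potential scattering}\label{subsec-pot}
We define scattering solutions by the Lippmann--Schwinger equation.

\begin{lemma}\label{lm-sca}
Let $V$ be short range. There are bounded operators $P_V^\pm:L^2(\Sn)\to L^{2,-\sigma}$ with $(1+G_\pm V)P_V^\pm=P_0$. The scattering matrix
\[
S_V=1-iP_0^*VP_V^+
\]
is independent of their choice. For short range $V_1,V_2$,
\begin{equation}\label{eq-pair}
i\langle(S_{V_1}-S_{V_2})g,h\rangle=\langle(V_1-V_2)P_{V_1}^+g,P_{V_2}^-h\rangle.
\end{equation}
\end{lemma}
\begin{proof}
If $F\in L^{2,\sigma}$ and $F+VG_\pm F=0$, then $\langle F,G_\pm F\rangle$ is real, so $P_0^*F=0$ by \eqref{eq-stone}. Thus the range of $P_0$ is orthogonal to the kernel of $(1+G_\pm V)^*=1+VG_\mp$, and the Fredholm alternative provides $P_V^\pm$. If $u+G_+Vu=0$, the same observation with $F=Vu$ gives $P_0^*Vu=0$. So $S_V$ is well defined.

With $u_1=P_{V_1}^+g$ and $u_2=P_{V_2}^-h$, we have
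\[
i\langle(S_{V_1}-1)g,h\rangle=\langle V_1u_1,u_2+G_-V_2u_2\rangle=\langle(V_1-V_2)u_1,u_2\rangle+\langle P_0g,V_2u_2\rangle.
\]
Subtracting the same identity with $V_1$ replaced by $V_2$ gives \eqref{eq-pair}.
\end{proof}

The solution $u=P_V^+g$ satisfies both $u=P_0g-G_+Vu$ and $u=P_0S_Vg-G_-Vu$. It therefore has the incoming part of $P_0g$ and the outgoing part of $P_0S_Vg$. In the setting of \cite{UW}, $S_V$ is thus the scattering matrix used there, up to a sign and the antipodal map. This affects none of our statements.

We say that $V$ has the \emph{Rellich property} if, for every $\la>0$, each $w\in H^{2s}(\R^n)$ that satisfies $(H_V-\la)w=0$ outside some ball vanishes on all of $\R^n$. This depends only on $V$ near infinity. It fails for $V=0$, as one sees by taking $\hat w=(|\xi|^2-1)(|\xi|^{2s}-1)^{-1}\hat\varphi$ with $\varphi\in C_c^\infty$.

\begin{lemma}\label{lm-rel}
Every $V\in\cW$ satisfying \eqref{eq-cond} has the Rellich property.
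\end{lemma}

The proof occupies Section \ref{sec-rel}. We will use the property in the following form.

\begin{lemma}\label{lm-source}
Let $V$ be short range and have the Rellich property. Suppose that $F\in L^{2,\sigma}$, $P_0^*F=0$, and $F+VG_\pm F$ has compact support. Then $F=0$.
\end{lemma}
\begin{proof}
Let $w=G_\pm F$. If $w\in L^{2,t}$ with $-\sigma\le t\le0$, then $F\in L^{2,t+\rho}$. By \eqref{eq-split} and \eqref{eq-div}, $w\in L^{2,\min(t+\rho-1,0)}$. After finitely many steps, $w\in L^2$. Taking Fourier transforms shows that $w\in H^{2s}$ and $(H_0-1)w=F$. So $(H_V-1)w$ has compact support, and $w=0$. Hence $F=0$.
\end{proof}

\section{The difference of two scattering matrices}\label{sec-sing}
We begin with the fact that free waves of high angular momentum stay away from the origin.

\begin{lemma}\label{lm-bes}
If $(\Delta+1)\phi=0$ in $B_{2T}$ and $\pi_\ell\phi=0$ for $\nu<4T$, then $\|\phi\|_{L^2(B_T)}\le4^{-T}\|\phi\|_{L^2(B_{2T})}$.
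\end{lemma}
\begin{proof}
The radial factor of $\pi_\ell\phi$ is $r^{1-n/2}J_\nu(r)$. The function $y=rJ_\nu'/J_\nu$ satisfies $ry'=\nu^2-r^2-y^2$ and $y(0)=\nu$. So it cannot descend to $\nu/2$ while $r\le\nu/2$. Consequently $0<J_\nu(r)\le2^{-\nu/2}J_\nu(2r)$ for $0<r\le T\le\nu/4$, and the lemma follows by orthogonality.
\end{proof}

\begin{lemma}\label{lm-screen}
Let $V$ be short range and $A>0$. For large $T$, there is a closed subspace of $L^2(\Sn)$ of codimension at most $CT^{n-1}$ on which $u=P_V^\pm g$ satisfies
\begin{equation}\label{eq-screen}
\|u\|_{L^2(B_T)}\le CT^{-A}\|g\|,\qquad\|\langle x/T\rangle^{-\sigma}(u-P_0g)\|_{L^2}\le CT^{3/2-\rho}\|g\|.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $A\ge\rho$ and $\|g\|=1$. Put $A'=A+\sigma$ and $F=\one_{|x|>8T}Vu$. Then
\begin{equation}\label{eq-inner}
u+G_\pm(\one_{B_{8T}}Vu)=\phi-\psi,\qquad\phi=P_0g-s^{-1}\Phi_\pm F,\quad\psi=KF.
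\end{equation}
We impose three sets of continuous linear conditions on $g$.

First, $\phi$ solves the Helmholtz equation in $B_{8T}$, and $\|\phi\|_{-\sigma}\le C$. We require $\pi_\ell\phi=0$ there for $\nu<4T$. These are $O(T^{n-1})$ conditions, and Lemma \ref{lm-bes} gives $\|\phi\|_{L^2(B_T)}\le CT^{-A'}$.

Second, by Lemma \ref{lm-ker}, $\psi$ is holomorphic and bounded by $C$ in the complex ball $|z|<2T$. We require its Taylor coefficients at $0$ of degree at most $(A'+n)\log_2T$ to vanish. These are $O(\log^nT)$ conditions, and the Schwarz lemma gives $\|\psi\|_{L^2(B_T)}\le CT^{-A'}$.

Third, the compact operator $G_\pm V$ has norm at most $1/2$ on a fixed closed subspace of finite codimension in $L^{2,-\sigma}$. We require $\one_{B_T}u$ to lie in this subspace.

Let $e(T)=\|\one_{B_T}u\|_{-\sigma}$. Under these conditions, \eqref{eq-inner} gives
\[
e(T)\le\tfrac12e(T)+CT^{2\sigma-\rho}e(8T)+CT^{-A'}.
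\]
Impose the conditions at each of the radii $T,8T,\dots,8^{k-1}T$, where $k(\rho-2\sigma)\ge A'$. Since $e(8^kT)\le C$, we obtain $e(T)\le CT^{-A'}$, and hence the first estimate. Then \eqref{eq-lap} gives
\[
\|\langle x/T\rangle^{-\sigma}(u-P_0g)\|_{L^2}\le CT\|\langle x/T\rangle^\sigma Vu\|_{L^2}\le CT^{1-A}+CT^{1-\rho}\|\langle x/T\rangle^{-\sigma}u\|_{L^2}.
\]
The second estimate follows from the bound for $P_0$ in \eqref{eq-lap} by absorption.
\end{proof}

Now let $V_1,V_2$ be short range and $W=V_1-V_2=O(|x|^{-m})$, $m>1$. Decreasing $\rho$ if necessary, we assume $\rho\le m$. Define the truncated Born approximation
\[
D_T=P_0^*\one_{|x|>T}WP_0.
\]

\begin{lemma}\label{lm-born}
For large $T$ we have $\|D_T\|\le CT^{1-m}$, and $i(S_{V_1}-S_{V_2})-D_T$ is the sum of an operator of rank at most $CT^{n-1}$ and an operator of norm at most $CT^{2-m-\rho}$.
\end{lemma}
\begin{proof}
For $|x|>T$ we have $|W|\le CT^{-m}\langle x/T\rangle^{-2\sigma}$. The first claim thus follows from \eqref{eq-lap}. Let $E$ be the orthogonal projection onto the intersection of the subspaces of Lemma \ref{lm-screen} for $P_{V_1}^+$ and $P_{V_2}^-$, with $A=m$. Split the right side of \eqref{eq-pair} into integrals over $B_T$ and its complement. Then \eqref{eq-screen} and \eqref{eq-lap} give
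\[
\|E\big(i(S_{V_1}-S_{V_2})-D_T\big)E\|\le CT^{-2m}+CT^{-m}T^{1/2}T^{3/2-\rho}.
\]
Since $1-E$ has rank at most $CT^{n-1}$, this proves the lemma.
\end{proof}

\section{Proofs of the theorems}\label{sec-pf}
\subsection{Proof of Theorem \ref{thm-asy}}
Lemma \ref{lm-born}, with $T$ a small multiple of $j^{1/(n-1)}$, gives $\mu_j=O(j^{-(m-1)/(n-1)})$. Assume now that $\mu_j=o(j^{-(m-1)/(n-1)})$. By the same lemma,
\begin{equation}\label{eq-lowrank}
D_T\text{ is within }o(T^{1-m})\text{ in norm of an operator of rank at most }CT^{n-1}.
\end{equation}

{\bf Step 1:} We test \eqref{eq-lowrank} against a semiclassical operator. Let $q\in C_c^\infty(T^*\Sn)$ be supported in $\{(\omega,\eta):|\eta|>1\}$, and let $Q$ be its quantization with parameter $1/R$. Let $\Pi=\sum_{\nu\ge R}\pi_\ell$. The standard calculus \cite[Chapter 14]{Zw} gives
\[
\|Q\|\le C,\qquad\|Q\|_{\tr}\le CR^{n-1},\qquad\|Q-\Pi Q\Pi\|_{\tr}=O(R^{-\infty}).
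\]
Put $D=\Pi D_{R/4}\Pi$, so that $\|D\|\le CR^{1-m}$. For fixed $0<\eps<1/4$, Lemma \ref{lm-bes} shows that $\|D-\Pi D_{\eps R}\Pi\|=O(R^{-\infty})$. By \eqref{eq-lowrank}, all but $C(\eps R)^{n-1}$ singular values of $D$ are $o(R^{1-m})$. Hence
\[
|\tr QD|\le C\eps^{n-1}R^{n-m}+o(R^{n-m}),
\]
with $C$ independent of $\eps$. It follows that
\begin{equation}\label{eq-trace}
\tr(QD_{R/4})=o(R^{n-m}).
\end{equation}

{\bf Step 2:} We compute this trace. Let $e_x(\omega)=e^{-ix\cdot\omega}$. For fixed $b>1$,
\[
\tr\big(Q(D_{R/4}-D_{bR})\big)=c_0^2R^n\int_{1/4<|z|<b}W(Rz)\langle Qe_{Rz},e_{Rz}\rangle\,dz,
\]
while $|\tr QD_{bR}|\le Cb^{1-m}R^{n-m}$. By stationary phase, locally uniformly in $z$,
\[
\langle Qe_{Rz},e_{Rz}\rangle=\int_{\Sn}q\big(\omega,-z+(z\cdot\omega)\omega\big)\,d\omega+O(R^{-1}).
\]
The functions $R^mW(Rz)$ are bounded by $C|z|^{-m}$. Let $W_\infty$ be any weak-$*$ limit in $L^\infty_{\rm loc}(\R^n\setminus0)$ along a sequence $R\to\infty$. Passing to the limit in \eqref{eq-trace} and then letting $b\to\infty$, we get
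\[
\int_{\Sn}\int_{\omega^\perp}q(\omega,-y)\int_\R W_\infty(y+t\omega)\,dt\,dy\,d\omega=0.
\]
So $W_\infty$ has zero integral over almost every line that misses $\overline{B_1}$.

As in \cite{WY,UW}, we now restrict to two-dimensional planes that miss $\overline{B_1}$. On almost every such plane, $W_\infty$ has vanishing X-ray transform and belongs to $L^p$ for some $1<p<2$, because $m>1$. The X-ray transform is injective on $L^p(\R^2)$ for these $p$, see \cite{So}. Since $n\ge3$, we conclude that $W_\infty=0$ in $|z|>1$. Thus $R^mW(R\,\cdot)\to0$ weakly in $|z|>1$, and by rescaling in $\R^n\setminus0$. This proves (1).

For (2), if all $w_j$ vanish, then the upper bound in (1) holds for every $m$. If $w_j$ is the first nonzero profile, then $R^{m_j}W(Rx)\to|x|^{-m_j}w_j(x/|x|)\neq0$. By (1), the singular values cannot then decay rapidly. \qed

\subsection{Proof of Theorem \ref{thm-main}}
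By Lemma \ref{lm-rel}, $V_1$ has the Rellich property. This is the only way in which we use \eqref{eq-cond}. By Theorem \ref{thm-asy}, $W=V_1-V_2$ has compact support.

For $g\in L^2(\Sn)$, put $u_j=P_{V_j}^+g$ and $F=V_2u_2-V_1u_1$. Since $S_{V_1}=S_{V_2}$, we have $P_0^*F=0$. Moreover,
\[
G_+F=u_1-u_2,\qquad F+V_1G_+F=-Wu_2.
\]
Lemma \ref{lm-source} gives $F=0$. Thus $u_1=u_2$, and $WP_{V_1}^+g=0$ for all $g$.

By the first sentence of the proof of Lemma \ref{lm-sca} and by Lemma \ref{lm-source}, $1+V_1G_-$ is injective on $L^{2,\sigma}$. It is therefore invertible. Let $F'=(1+V_1G_-)^{-1}W$. For all $g$,
\[
\langle P_0g,F'\rangle=\langle(1+G_+V_1)P_{V_1}^+g,F'\rangle=\langle P_{V_1}^+g,W\rangle=0.
\]
Lemma \ref{lm-source} now gives $F'=0$, so $W=0$. \qed

\subsection{Proof of Theorem \ref{thm-gen}}
Let $\mathcal G$ be the set of smooth real tuples for which \eqref{eq-tail} has the Rellich property. By the preceding proof, it suffices to show that $\mathcal G$ is a dense $G_\delta$.

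By Lemma \ref{lm-rel}, $\mathcal G$ contains every tuple in which $v_2,\dots,v_L$ are polynomials and $v_1$ is a polynomial plus a nonzero multiple of a fixed smooth, nowhere analytic function. These tuples are dense.

Suppose $w\in H^{2s}$ solves $(H_V-\la)w=0$ outside a ball. Then $(H_0-\la)w\in L^{2,m_1}$. By Lemma \ref{lm-ker}, $K$ is bounded on $L^{2,\eps}$ for $0\le\eps<2s$. So, after scaling, \eqref{eq-nonrad} and \eqref{eq-div} show that $w\in L^{2,\eps}$ for some $\eps>0$. The complement of $\mathcal G$ is thus the union over $k\in\mathbb N$ of the sets of tuples for which there are $\la\in[1/k,k]$ and $w$ with
\[
\|w\|_{L^2}=1,\qquad\|w\|_{H^{2s}}+\|w\|_{1/k}\le k,\qquad\Big(H_0-\la+\sum_jr^{-m_j}v_j\Big)w=0\ \text{ in }r>k.
\]
Each of these sets is closed, because $H^{2s}\cap L^{2,1/k}$ embeds compactly in $L^2$. \qed

\section{The Rellich property}\label{sec-rel}
It remains to prove Lemma \ref{lm-rel}. Let $V\in\cW$ and $\rho=m=m_1$. Suppose that $0\ne w\in H^{2s}$, and that both \eqref{eq-tail} and $(H_V-1)w=0$ hold for $|x|>R_0\ge1$. Put $F=(H_0-1)w$. Then $F=-Vw$ for $|x|>R_0$, and \eqref{eq-nonrad} holds. We will find a polynomial that vanishes on $\Sigma(V)$ but not on all of $\Sn$.

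\subsection{Rapidly decreasing solutions}
The first lemma applies Kato's monotonicity argument \cite{Ka} to the Caffarelli--Silvestre extension \cite{CS}.

\begin{lemma}\label{lm-flat}
It is impossible that $w$ is $O(|x|^{-A})$ at infinity for every $A$ and that all moments of $F$ vanish.
\end{lemma}
\begin{proof}
Suppose otherwise. Since $\hat w=(|\xi|^{2s}-1)^{-1}\hat F$ near $0$, all moments of $w$ vanish. For $X=(x,y)$, $y>0$, let
\[
U(X)=\int p(x-x',y)w(x')\,dx',\qquad p(X)=c\,y^{2s}|X|^{-n-2s},\quad\int p(x,y)\,dx=1.
\]
The function $U$ is real analytic in $y>0$ and has trace $w$. By \cite{CS} it has finite weighted energy, and for some $c_s>0$,
\begin{equation}\label{eq-ext}
\int y^{1-2s}\nabla U\cdot\nabla\bar\varphi\,dX=c_s\int(1-V)w\,\bar\varphi(x,0)\,dx
\end{equation}
for test functions $\varphi$ on the closed half space that are supported in $|X|>R_0$.

The region $|x'|>|X|/2$ contributes $O(|X|^{-A})$ to $U$, for every $A$. So does the region $|x'|\le|X|/2$, by Taylor expansion of $p$, the bound $|\partial_x^\gamma p|\le C_\gamma|X|^{-n-|\gamma|}$ and the vanishing of the moments. Taking $\varphi=\psi^2U$ in \eqref{eq-ext}, with cutoffs $\psi$ on dyadic annuli, we obtain
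\begin{equation}\label{eq-Udecay}
\int_{|X|>2R_0}|X|^Ay^{1-2s}(|U|^2+|\nabla U|^2)\,dX<\infty\quad\text{for all }A.
\end{equation}

Let $b=(n-2s)/2$ and $Y(t,\omega)=e^{bt}U(e^t\omega)$, with $\omega$ in the upper half of $\mathbb S^n$. In this proof $\|\cdot\|$ denotes the norm of $L^2(\omega_{n+1}^{1-2s}d\omega)$, and $\mathcal V$ is the corresponding $H^1$ space. The trace map $\mathcal V\to L^2(\Sn)$ is compact. For large $t$, \eqref{eq-ext} says that $(Y'',\varphi)=q_t(Y,\varphi)$ for $\varphi\in\mathcal V$, where
\[
q_t(\varphi,\varphi)=\|\nabla_\omega\varphi\|^2+b^2\|\varphi\|^2-c_se^{2st}\int_{\Sn}(1-V(e^t\theta))|\varphi(\theta,0)|^2\,d\theta.
\]
These forms are smooth in $t$ and satisfy G\aa rding's inequality locally uniformly in $t$. Difference quotients in $t$ therefore show that $Y$ is smooth with values in $\mathcal V$. Since $V$ and $r\partial_rV$ tend to zero, $\partial_tq_t\le0$ for $t\ge t_1$, say.

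For $k>0$, let $Y_k=e^{kt}Y$ and $\mathcal E_k=\|Y_k'\|^2+k^2\|Y_k\|^2-q_t(Y_k,Y_k)$. The equation gives
\[
\mathcal E_k'=4k\|Y_k'\|^2-(\partial_tq_t)(Y_k,Y_k)\ge0,\qquad t\ge t_1.
\]
By \eqref{eq-Udecay}, $\mathcal E_k$ is integrable at infinity, so $\mathcal E_k\le0$ for $t\ge t_1$. But for fixed $t$, $e^{-2kt}\mathcal E_k(t)=2k^2\|Y(t)\|^2+O(k)$ as $k\to\infty$. Thus $Y=0$ for $t\ge t_1$. By analyticity $U=0$, contradicting $w\neq0$.
\end{proof}

\subsection{Complex scaling and the leading term}
Fix $R\ge R_0+4$ so large that $\one_{|x|>R}VG_\pm$ has norm less than $1/2$ on $L^{2,\sigma}$. For complex $|\beta|\le1/8$, put
\[
\zeta_\beta(r)=r+\beta(r-R)_+,\qquad Z_\beta(r\theta)=\zeta_\beta(r)\theta.
\]
For $r>R_0$, we set $V\circ Z_\beta=\sum_j\zeta_\beta^{-m_j}v_j$. For a Lipschitz map $Z:\R^n\to\C^n$, we write $dZ(y)=\det DZ(y)\,dy$.

We have $Z_\beta x-Z_\beta y=\xi+\beta\eta$, where $\xi=x-y$ and $\xi-\eta$ is the difference of the nearest point projections of $x$ and $y$ onto $\overline{B_R}$. By convexity of the ball, $|\eta|^2\le\xi\cdot\eta$. Also $\xi\cdot\eta\ge|\xi|^2-2R|\xi|$. Thus $\xi+\beta\eta\in\Gamma$, and from $\im(\xi+\beta\eta)^2=2\im\beta\,(\xi\cdot\eta+\re\beta\,|\eta|^2)$ we get
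\begin{equation}\label{eq-damp}
\pm\im[Z_\beta x-Z_\beta y]\ge c|\im\beta|\,(|x-y|-2R)_+\quad\text{if }\pm\im\beta\ge0.
\end{equation}
By Lemma \ref{lm-ker},
\begin{equation}\label{eq-Gbound}
|G_\pm(Z_\beta x-Z_\beta y)|\le C|\im\beta|^{-n-2}\kappa(x-y)\quad\text{if }\pm\im\beta>0.
\end{equation}

Negative powers of $|\im\beta|$ can be removed by the maximum principle. Indeed, $|\beta_0^2-\beta^2|=2\beta_0|\im\beta|$ on the circle $|\beta|=\beta_0$. So a holomorphic function bounded by $|\im\beta|^{-k}$ on this circle becomes uniformly bounded there after multiplication by $(\beta_0^2-\beta^2)^k$. It is then uniformly bounded on smaller discs. The same applies on a half disc, given a bound on the diameter.

\begin{lemma}\label{lm-scale}
For some $\beta_1>0$, the functions $F\circ Z_\beta$ and $w\circ Z_\beta$ extend from real $\beta$ to holomorphic functions $F^\beta\in L^{2,\sigma}$ and $w^\beta\in L^{2,-\sigma}$ in $|\beta|<\beta_1$. They satisfy $F^\beta=F$ in $B_R$, $F^\beta=-(V\circ Z_\beta)w^\beta$ in $|x|>R_0$, and
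\begin{equation}\label{eq-wbeta}
w^\beta(x)=\int G_\pm(Z_\beta x-Z_\beta y)F^\beta(y)\,dZ_\beta(y),\qquad\pm\im\beta>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $G_\pm^\beta$ be the integral operator in \eqref{eq-wbeta}. Its truncations $\one_{B_T}G_\pm^\beta\one_{B_T}$ are holomorphic in $\beta$ in operator norm. Let $1/2<\sigma'<\sigma$. For real $\beta$, $G_\pm^\beta$ is $G_\pm$ conjugated by a bi-Lipschitz change of variables, so it is uniformly bounded from $L^{2,\sigma'}$ to $L^{2,-\sigma'}$. For $\pm\im\beta>0$, its norm on $L^2$ is $O(|\im\beta|^{-n-2})$ by \eqref{eq-Gbound}.

By the maximum principle, the truncations are bounded from $L^{2,\sigma'}$ to $L^{2,-\sigma'}$, uniformly in $T$ and in the half disc $|\beta|\le1/16$, $\pm\im\beta\ge0$. They therefore converge uniformly as operators from $L^{2,\sigma}$ to $L^{2,-\sigma}$. So $G_\pm^\beta$ is norm continuous on this half disc and holomorphic in its interior.

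For small real $\beta$, \eqref{eq-nonrad} gives, with either sign,
\[
F^\beta=\big(1+\one_{|x|>R}(V\circ Z_\beta)G_\pm^\beta\big)^{-1}\one_{B_R}F,\qquad w^\beta=G_\pm^\beta F^\beta.
\]
By the choice of $R$, these formulas define extensions to small upper and lower half discs. The extensions agree on the real axis, and Morera's theorem applies.
\end{proof}

For $d\ge0$, put $N_d=n+2s+d$ and
\[
G_{\pm,d}(z,z')=G_\pm(z-z')-\sum_{|\gamma|\le d}\frac{(-z')^\gamma}{\gamma!}\partial^\gamma K(z).
\]
Lemma \ref{lm-ker}, \eqref{eq-damp} and Cauchy's estimates show that, for $|x|\ge1$ and $\pm\im\beta>0$,
\begin{equation}\label{eq-Gd}
|G_{\pm,d}(Z_\beta x,Z_\beta y)|\le C|\im\beta|^{-N_d-1}\kappa_d(x,y),
\end{equation}
where, for a small $c>0$,
\[
\kappa_d(x,y)=\begin{cases}\langle y\rangle^{d+1}|x|^{-N_d-1},&|y|\le c|x|,\\ \kappa(x-y)+|y|^d|x|^{-N_d},&|y|>c|x|.\end{cases}
\]
Since $m>1$, integration over these two regions gives
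\begin{equation}\label{eq-kd}
\int\kappa_d(x,y)\langle y\rangle^{-N_d-m}\,dy\le C|x|^{-N_d-1}.
\end{equation}
From now on, $O(r^{-p})$ denotes a bound for $r=|x|>R_0+2$ that is locally uniform in $|\beta|<\beta_1$. For a holomorphic family it suffices to prove such a bound off the real axis, with a loss of a power of $|\im\beta|$. To see this, pair with test functions in $x$ and apply the maximum principle as above.

\begin{lemma}\label{lm-lead}
There are $d\ge0$ and constants $c_\gamma$, $|\gamma|=d$, not all zero, such that $\tilde\Lambda=\sum c_\gamma\partial^\gamma K$ satisfies $w^\beta-\tilde\Lambda\circ Z_\beta=O(r^{-N_d-1})$ and
\begin{equation}\label{eq-w}
w^\beta(x)=\tilde\Lambda(Z_\beta x)+\int G_{\pm,d}(Z_\beta x,Z_\beta y)F^\beta(y)\,dZ_\beta(y),\qquad\pm\im\beta>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\im\beta\ne0$. Suppose that $F^\beta\in L^p(|x|>R')$, with $p\ge2$ and $R'\ge R_0$. Since also $F^\beta\in L^2(\R^n)$, \eqref{eq-Gbound} and Young's inequality show that $w^\beta$, and hence $F^\beta$, lies in $L^q(|x|>R'')$ for $R''>R'$ and $1/q=\max(1/p-s/n,0)$. After finitely many steps, both functions are bounded on $|x|>R_0+1$ by a negative power of $|\im\beta|$. So $w^\beta=O(1)$.

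If $w^\beta=O(r^{-p})$ with $p\ge0$, then $F^\beta=O(r^{-p-m})$, and \eqref{eq-Gbound} gives $w^\beta=O(r^{-\min(p+m,N_0)})$. Thus $w^\beta=O(r^{-N_0})$.

Suppose inductively that $w^\beta=O(r^{-N_d})$ and that the moments of $F$ of order less than $d$ vanish. Then $F^\beta=O(r^{-N_d-m})$. For $|\gamma|\le d$, the integral
\[
c_\gamma=\frac1{\gamma!}\int(-Z_\beta y)^\gamma F^\beta(y)\,dZ_\beta(y)
\]
is holomorphic in $\beta$ and constant for real $\beta$, so it is constant. It vanishes for $|\gamma|<d$. Hence \eqref{eq-wbeta} becomes \eqref{eq-w}, and the integral there is $O(r^{-N_d-1})$ by \eqref{eq-Gd} and \eqref{eq-kd}. If all $c_\gamma$ with $|\gamma|=d$ vanish, the induction hypothesis holds for $d+1$. By Lemma \ref{lm-flat}, this cannot happen for every $d$.
\end{proof}

Fix this $d$, and set $N=N_d$ and $M=N+m$. Define
\[
\Lambda(z)=c_K\sum_{|\gamma|=d}c_\gamma\partial^\gamma[z]^{-n-2s}=[z]^{-N-d}a(z),
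\]
where $a$ is a homogeneous polynomial of degree $d$. We claim that $a\ne0$. Away from $0$, $|x|^{-n-2s}$ is a nonzero multiple of the inverse Fourier transform of $|\xi|^{2s}$. So if $a=0$, then $|\xi|^{2s}\sum c_\gamma\xi^\gamma$ is a polynomial. But this function is nonzero, has parity $(-1)^d$ and is homogeneous of degree $d+2s$, which is impossible for a polynomial when $0<s<1$.

By Lemma \ref{lm-ker}, $\tilde\Lambda-\Lambda=O(|z|^{-N-2s})$ in closed subcones of $\Gamma$. Fix $0<\delta<\min(1,2s,m_2-m_1)$, omitting the last entry if $L=1$. Then
\begin{equation}\label{eq-E}
w^\beta-\zeta_\beta^{-N}a(\theta)=O(r^{-N-\delta}),\qquad E^\beta:=\one_{r>R}\big(F^\beta+\zeta_\beta^{-M}v_1(\theta)a(\theta)\big)=O(r^{-M-\delta}).
\end{equation}

\subsection{An equation for the profile}
The absence of radiation allows us to express $v_1a$ through the remainder $E^\beta$. Fix $\beta_\pm=\pm i\beta_1/2$, and write $\zeta_\pm,Z_\pm,w_\pm,F_\pm,E_\pm$ for the objects corresponding to $\beta_\pm$. Define
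\begin{equation}\label{eq-I}
I_\pm(\theta)=\int_R^\infty\zeta_\pm(r)^{M-1}\int\Phi_\pm\big(Z_\pm(r\theta)-Z_\pm y\big)E_\pm(y)\,dZ_\pm(y)\,d\zeta_\pm(r).
\end{equation}
By \eqref{eq-damp} and \eqref{eq-E}, the inner integral is bounded by $Cr^{-M-\delta}$. So $I_\pm$ is a bounded function on $\Sn$.

\begin{lemma}\label{lm-prof}
There is a real analytic function $h$ on $\Sn$ such that, almost everywhere,
\begin{equation}\label{eq-v}
v_1a=h+\frac1{i\pi}(I_+-I_-).
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{eq-I}, replace $\beta_\pm$ by a variable $\beta$ with $\pm\im\beta\ge0$, and insert the factor $e^{-\eps\zeta_\beta(r)}$, $\eps>0$. The kernel is bounded by $C(1+|r\theta-y|^{2-n})$, and $M>n$. So the integral is continuous in this half disc and holomorphic in its interior. It is constant for real $\beta$ by a change of variables, and is therefore constant. Comparing $\beta=\beta_\pm$ with $\beta=0$, we get, uniformly in $\theta$,
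\[
(I_+-I_-)(\theta)=\lim_{\eps\to0+}\int_R^\infty e^{-\eps r}r^{M-1}\big((\Phi_+-\Phi_-)E^0\big)(r\theta)\,dr.
\]
Separation of variables gives, for integrable $f$,
\[
\pi_\ell\big((\Phi_+-\Phi_-)f\big)(r\,\cdot)=i\pi\,r^{1-n/2}J_\nu(r)\int_0^\infty J_\nu(t)\,\pi_\ell f(t\,\cdot)\,t^{n/2}\,dt.
\]
For $f=F$ this vanishes, by \eqref{eq-nonrad}. Put $p=M-n/2$ and
\[
\alpha_\ell^\pm=\lim_{\eps\to0+}\int_R^\infty e^{-\eps r}r^{\pm p}J_\nu(r)\,dr.
\]
Since $E^0=F-\one_{B_R}F+\one_{r>R}r^{-M}v_1a$, we find
\[
\frac1{i\pi}\pi_\ell(I_+-I_-)=\alpha_\ell^+\alpha_\ell^-\pi_\ell(v_1a)-\alpha_\ell^+\int_0^RJ_\nu(t)\,\pi_\ell F(t\,\cdot)\,t^{n/2}\,dt.
\]
For $\nu+1>p$, Weber's integral, in its Abel summed form \cite[\S\S13.2, 13.24]{Wa}, is
\[
\lim_{\eps\to0+}\int_0^\infty e^{-\eps r}r^{\pm p}J_\nu(r)\,dr=2^{\pm p}\,\frac{\Gamma((\nu+1\pm p)/2)}{\Gamma((\nu+1\mp p)/2)}.
\]
These two numbers have product $1$ and grow at most polynomially in $\ell$. Since $|J_\nu(r)|\le(r/2)^\nu/\Gamma(\nu+1)$, all the integrals over $(0,R)$ are $O(C^\ell/\ell!)$ for large $\ell$. Thus the function $h$ defined by \eqref{eq-v} satisfies $\|\pi_\ell h\|_{L^2}=O(C^\ell/\ell!)$, and so it is real analytic.
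\end{proof}

\subsection{Analyticity of the profile}
We regard \eqref{eq-w} and \eqref{eq-v} as a closed system for $(v_1,w_+,w_-)$. After localization to a thin cone, it is a contraction.

\begin{proof}[Proof of Lemma \ref{lm-rel}]
Suppose that $a(\theta_0)\ne0$ and that $v_2,\dots,v_L$ are analytic near $\theta_0\in\Sn$. We show that $v_1$ is analytic near $\theta_0$. Then $a$ vanishes on $\Sigma(V)$, which contradicts \eqref{eq-cond}.

Fix a neighborhood of $\theta_0$ in the quadric $\{\vartheta\in\C^n:\vartheta\cdot\vartheta=1\}$ on which $h$, $1/a$ and $v_2,\dots,v_L$ are holomorphic and bounded. Changing $v_1$ and $w_\pm$ on null sets, we may assume that \eqref{eq-v} holds at every real point of this neighborhood, and that \eqref{eq-w} holds for $\beta=\beta_\pm$ at every point of $|x|>R-1$.

{\bf Step 1:} We introduce a deformation. Let $\cO$ be a small open spherical cap centered at $\theta_0$, and let $\Omega=\{r\theta:r>R-1,\ \theta\in\cO\}$. Choose smooth functions $\chi,\tau$ with values in $[0,1]$, where $\chi\in C_c^\infty(\cO)$ equals $1$ near $\theta_0$, $\tau(r)=0$ for $r\le R-1$, and $\tau(r)=1$ for $r\ge R$. For complex antisymmetric $n\times n$ matrices $t$ with $|t|<t_0$, put
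\[
\Theta_t\theta=e^{\chi(\theta)t}\theta,\qquad Z_\pm^t(r\theta)=\zeta_\pm(r)\,\Theta_{\tau(r)t}\theta.
\]
The map $Z_\pm^t-Z_\pm$ vanishes off $\Omega$ and has Lipschitz constant at most $C_\chi|t|$. Take $t_0$ small, depending on $\chi$. Then $Z^t_\pm x-Z^t_\pm y$ stays in a fixed closed subcone of $\Gamma$, and \eqref{eq-damp} gives $\pm\im[Z^t_\pm x-Z^t_\pm y]\ge c|x-y|-C$. So, for $|x|\ge1$,
\begin{equation}\label{eq-tbound}
\begin{gathered}
|G_{\pm,d}(Z^t_\pm x,Z^t_\pm y)|\le C\kappa_d(x,y),\qquad|\det DZ^t_\pm|\le C,\\
|\Phi_\pm(Z^t_\pm x-Z^t_\pm y)|\le C|x-y|^{2-n}e^{-c|x-y|}.
\end{gathered}
\end{equation}
Here and below, the constants $c,C$ are independent of $\cO$ and $\chi$.

{\bf Step 2:} We set up a fixed point problem. Consider triples $(\mathbf v,\mathbf w_+,\mathbf w_-)$ of Borel functions $\mathbf v(t,\theta)$, $\theta\in\cO$, and $\mathbf w_\pm(t,x)$, $x\in\Omega$, with norm
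\[
\sup|\mathbf v|+\sum_\pm\sup|x|^{N+\delta}|\mathbf w_\pm|.
\]
Let $\mathcal X_\R$ be the Banach space of such triples defined for real $|t|<t_0$. Let $\mathcal X_\C$ be the Banach space of those defined for complex $|t|<t_0$ and holomorphic in $t$. Given a triple, define for $x=r\theta\in\Omega$
\begin{align*}
\mathbf F_\pm(t,x)&=-\Big(\zeta_\pm^{-m}\mathbf v(\tau(r)t,\theta)+\sum_{j\ge2}\zeta_\pm^{-m_j}v_j(\Theta_{\tau(r)t}\theta)\Big)\big(\Lambda(Z^t_\pm x)+\mathbf w_\pm(t,x)\big),\\
\mathbf E_\pm(t,x)&=\one_{r>R}\big(\mathbf F_\pm(t,x)+\zeta_\pm^{-m}\mathbf v(t,\theta)\Lambda(Z^t_\pm x)\big).
\end{align*}
Off $\Omega$, set $\mathbf F_\pm=F_\pm$ and $\mathbf E_\pm=E_\pm$. The leading terms in $\mathbf E_\pm$ cancel, because $\tau=1$ for $r>R$. So on bounded sets of triples, $|x|^M\mathbf F_\pm$ and $|x|^{M+\delta}\mathbf E_\pm$ are uniformly bounded on $\Omega$, and they are Lipschitz functions of the triple in the supremum norm.

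Let $\mathcal T$ send the triple to $(\mathbf v',\mathbf w_+',\mathbf w_-')$, where
\begin{align*}
\mathbf w'_\pm(t,x)&=(\tilde\Lambda-\Lambda)(Z^t_\pm x)+\int G_{\pm,d}(Z^t_\pm x,Z^t_\pm y)\mathbf F_\pm(t,y)\,dZ^t_\pm(y),\\
\mathbf v'(t,\theta)&=\frac1{a(\Theta_t\theta)}\Big(h(\Theta_t\theta)+\frac1{i\pi}\big(\mathbf I_+(t,\theta)-\mathbf I_-(t,\theta)\big)\Big).
\end{align*}
Here $\mathbf I_\pm$ is given by \eqref{eq-I} with $Z_\pm^t$ and $\mathbf E_\pm$ in place of $Z_\pm$ and $E_\pm$. By \eqref{eq-tbound} and \eqref{eq-kd}, $\mathcal T$ acts on $\mathcal X_\R$. By dominated convergence and Morera's theorem, it also acts on $\mathcal X_\C$. It commutes with restriction to real $t$.

For small real $t$, the map $\Psi_t(r\theta)=r\Theta_{\tau(r)t}\theta$ is a diffeomorphism of $\R^n$. It preserves $r$, is the identity off $\Omega$, and satisfies $Z^t_\pm=Z_\pm\circ\Psi_t$. Evaluate \eqref{eq-w} at $\Psi_tx$ and \eqref{eq-v} at $\Theta_t\theta$, and substitute $\Psi_ty$ for $y$ in the integrals. This shows that
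\begin{equation}\label{eq-true}
\mathbf v(t,\theta)=v_1(\Theta_t\theta),\qquad\mathbf w_\pm(t,x)=(w_\pm-\Lambda\circ Z_\pm)(\Psi_tx)
\end{equation}
is a fixed point of $\mathcal T$ in $\mathcal X_\R$.

{\bf Step 3:} We show that $\mathcal T$ is a contraction. Write $\mathcal T=\mathcal T_0+\mathcal T_1$, where $\mathcal T_1$ consists of the integrals over $y\in\Omega$. Then $\mathcal T_0$ does not depend on the triple. By \eqref{eq-kd}, \eqref{eq-E} and \eqref{eq-tbound}, both $\mathcal T_0$ and the triple \eqref{eq-true} have norm at most a constant $C_0$ independent of $\cO$. On the closed ball of radius $2C_0$ in either space, the size and the Lipschitz constant of $\mathcal T_1$ are at most $C\eps(\cO)$, where
\begin{align*}
\eps(\cO)={}&\sup_{|x|>R-1}|x|^{N+\delta}\int_\Omega\kappa_d(x,y)|y|^{-M}\,dy\\
&+\sup_\theta\int_R^\infty r^{M-1}\int_\Omega\frac{e^{-c|r\theta-y|}}{|r\theta-y|^{n-2}}\,|y|^{-M-\delta}\,dy\,dr.
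\end{align*}
The two integrals over $\Omega$ are bounded by $C|x|^{-N-1}$ and $Cr^{-M-\delta}$ respectively, uniformly in $\cO$. As $\cO$ shrinks to $\theta_0$, they tend to zero uniformly for bounded $|x|$ and $r$, because the integrands are uniformly integrable. Since $0<\delta<1$, it follows that $\eps(\cO)\to0$.

For small $\cO$, $\mathcal T$ is therefore a contraction of this ball into itself, in both spaces. By uniqueness in $\mathcal X_\R$, the fixed point in $\mathcal X_\C$ restricts to \eqref{eq-true}. In particular, $t\mapsto v_1(e^t\theta_0)$ is real analytic near $t=0$. The map $t\mapsto e^t\theta_0$ from real antisymmetric matrices to $\Sn$ is an analytic submersion at $0$. Hence $v_1$ is analytic near $\theta_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
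\bibitem{AH} S. Agmon, L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.
\bibitem{AC} J. Aguilar, J. M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971), 269--279.
\bibitem{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{BY} M. Sh. Birman, D. R. Yafaev, \emph{Asymptotics of the spectrum of the scattering matrix}, J. Soviet Math. 25 (1984), 793--814.
\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.
\bibitem{CV} F. Cakoni, M. S. Vogelius, \emph{Singularities almost always scatter: regularity results for non-scattering inhomogeneities}, arXiv:2104.05058.
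\bibitem{CLNOSS} G. Covi, M. Lassas, M. Nursultanov, L. Oksanen, M. Salo, J. C. Schotland, \emph{Inverse scattering for single photons in quantum optics}, arXiv:2609.03726.
\bibitem{DGM} S. Das, T. Ghosh, S. Ma, \emph{Inverse scattering for the fractional Schr\"odinger equation}, arXiv:2509.12685.
\bibitem{EPS} J. Escher, J. Pr\"uss, G. Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in: Evolution Equations, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003, 167--190.
\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.
\bibitem{JS} M. S. Joshi, A. S\'a Barreto, \emph{Recovering asymptotics of short range potentials}, Comm. Math. Phys. 193 (1998), 197--208.
\bibitem{Ka} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.
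\bibitem{Na} S. Nakamura, \emph{Microlocal properties of scattering matrices}, arXiv:1407.8299.
\bibitem{SS} M. Salo, H. Shahgholian, \emph{Free boundary methods and non-scattering phenomena}, arXiv:2106.15154.
\bibitem{Si} B. Simon, \emph{The definition of molecular resonance curves by the method of exterior complex scaling}, Phys. Lett. A 71 (1979), 211--214.
\bibitem{So} D. C. Solmon, \emph{The X-ray transform}, J. Math. Anal. Appl. 56 (1976), 61--83.
\bibitem{UW} G. Uhlmann, Y. Wang, \emph{Recovering asymptotics of potentials from the scattering of relativistic Schr\"odinger operators}, arXiv:2508.12463.
\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{WY} R. Weder, D. Yafaev, \emph{On inverse scattering at a fixed energy for potentials with a regular behaviour at infinity}, Inverse Problems 21 (2005), 1937--1952.
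\bibitem{ZCV} D. Zilberberg, F. Cakoni, M. S. Vogelius, \emph{Limiting absorption principle and radiation condition for the fractional Helmholtz equation}, arXiv:2602.18387.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
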